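# Scalar Exponents and the Chiral Transition at Order 1/N² in (2+1)-Dimensional QED with a Chern-Simons Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the exponents that govern scalar fermion-antifermion scattering in (2+1)-dimensional QED with $N$ flavors and a Chern-Simons term, through order $1/N^2$ and for any ratio of the level to $N$. They are gauge invariant, and are given in closed form for both the flavor adjoint and the flavor singlet. The singlet result appears to be new even at level zero. In the standard approximation for the amplitude, the massless symmetric phase has no light scalar bound state, and its instability sets in with an essential singularity.

---

Gauge theories with many massless fermions are conformal at long distances, and may break chiral symmetry when the number of flavors is lowered. The transition is unusual: the dynamical mass vanishes with an essential singularity, yet no scalar becomes light on the symmetric side [1,2]. Both features are tied to the exponent with which the fermion-antifermion amplitude scales in the scalar channel. In this report we compute that exponent through second order in $1/N$ for (2+1)-dimensional QED with a Chern-Simons term, and use it to reexamine the transition.

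Without a Chern-Simons term, the critical number of flavors was found at leading order by Appelquist *et al.* and made gauge invariant by Nash [3]. Gracey computed the flavor-adjoint exponent at order $1/N^2$ [4]. At that order the critical number is 5.69 two-component fermions [5]. A Chern-Simons term lowers the critical number [6], and Kondo and Maris found that at zero bare mass it makes the order parameter jump [7]. Hong then solved the Landau-gauge ladder equation for the amplitude at leading order, neglecting the feedback of the vector amplitude. He found no light scalars and concluded that the transition is first-order [8].

The gauge-invariant adjoint and singlet exponents are known at order $1/N$ [9,10], and recent work still uses them at that order [11]. Di Pietro *et al.* obtained the two-loop mass anomalous dimension of one fermion coupled to a photon with parity-even and parity-odd parts [12]. Their result contains the two-photon graphs of the adjoint channel. It does not contain the annihilation graphs with three and four photons, which the singlet needs at order $1/N^2$. We know of no calculation of the singlet at this order, with or without a Chern-Simons term.

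We take $N$ two-component fermions with Euclidean Lagrangian

$$
\mathcal L=\bar\psi(\not\partial+i\not A+m)\psi+\frac{F_{\mu\nu}^2}{4e^2}+\frac{iK}{4\pi}\varepsilon_{\mu\nu\tau}A_\mu\partial_\nu A_\tau .
$$

The massless one-loop determinant is regulated so that it adds no Chern-Simons term. For a compact gauge group, $K+N/2$ is then an integer. With $\alpha=e^2N/16$ and $\kappa=e^2K/2\pi$, define

$$
\lambda=\frac\kappa\alpha=\frac{8K}{\pi N},\qquad u=\frac1{1+\lambda^2},\qquad x=\frac{16}{\pi^2N}.
$$

Let $\Delta_{A}=2-\gamma_{A}$ and $\Delta_{S}=2-\gamma_{S}$ be the infrared dimensions of the adjoint and singlet mass operators. We will show that, up to terms of order $x^3$ at fixed $\lambda$,

$$
\gamma_A=\frac43ux+u\left[\frac{\pi^2}{3}(1-2u)^2+\frac{28}{27}u(1-4u)\right]x^2, \tag{1}
$$

$$
\gamma_S=\gamma_A+4u(1-2u)x+u^2\left[\frac49(87-582u+580u^2)-\pi^2(9-38u+32u^2)\right]x^2. \tag{2}
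$$

In particular, at $K=0$,

$$
\Delta_S=2+\frac{128}{3\pi^2N}-\frac{2048\,(13-\pi^2)}{3\pi^4N^2}+O(N^{-3}). \tag{3}
$$

The only two-loop result that we take from the literature is Gracey's value of $\gamma_A$ at $K=0$.

We first fix the Feynman rules. The $\gamma_\mu$ are the Pauli matrices. After removing factors of $i$, the fermion propagator is $G(p)=1/(\not p-im)$, the vertex is $\gamma_\mu$, and the full inverse propagator is $G^{-1}-\Sigma$. Let $P_{\mu\nu}=\delta_{\mu\nu}-\hat q_\mu\hat q_\nu$ and $E_{\mu\nu}=\varepsilon_{\mu\nu\tau}\hat q_\tau$. We write the Landau-gauge photon propagator and the polarization per flavor as

$$
D(q)=\frac{\pi^2}{q}\,[a(q)P+b(q)E],\qquad \Pi(q)=\frac q4\,[\Pi_eP+\Pi_oE].
$$

On transverse vectors $P=1$ and $E^2=-1$, so the Schwinger-Dyson (SD) equation for the photon reads

$$
\frac{x}{a+bE}=\frac q\alpha+\lambda E+4(\Pi_e+\Pi_oE). \tag{4}
$$

At one loop and to first order in $m$, $\Pi_e=1/4$ and $\Pi_o=m/q$. All Dirac algebra below follows from two identities, valid for any $2\times2$ matrix $Q$:

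$$
\gamma_\mu Q\gamma_\mu=2\,{\rm tr}\,Q-Q,\qquad E_{\mu\nu}\gamma_\mu Q\gamma_\nu=i\,[\hat{\not q}\,{\rm tr}\,Q-{\rm tr}(\hat{\not q}\,Q)]. \tag{5}
$$

Write the inverse fermion propagator at small momentum as $Z\not p-iM$. One-photon exchange gives

$$
Z=1-\frac13\int\frac{dq}q\,a(q),\qquad M=m\left[1+\int\frac{dq}q\,a(q)\right]+\int dq\,b(q). \tag{6}
$$

The last term is the induced mass noted in Ref. [7]. By Eq. (4), the fermions are massless only when the bare mass is

$$
m_c=-\int_0^\infty dq\,b(q)=\frac{16\alpha}{\pi^2N}\arctan\lambda+O(N^{-2}). \tag{7}
$$

From now on $m$ is measured from $m_c$ and $q\ll\alpha$, so that $a$ and $b$ are constants at $m=0$. We regulate by multiplying each dressed massless photon line by $q^{-\epsilon}$ [13]. This preserves gauge invariance and removes power divergences, which implements the subtraction of $m_c$. The photon kernel is nonlocal and is not renormalized, so only the fermion field and mass need counterterms. These are unchanged if the photons attached to the open fermion line are restricted to $q>\rho$. Hence

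$$
\gamma=-\lim_{\epsilon\to0}\rho\frac{d}{d\rho}\ln\frac{M'}{Z},\qquad M'=\frac{\partial M}{\partial m}\bigg|_{m=0}. \tag{8}
$$

For $\gamma_A$ the derivative acts only on the open line, because a traceless mass matrix drops out of closed loops at first order. For $\gamma_S$ it also acts on the loops.

A graph with $n_0$ photon vertices on the open line and $n_i$ on the $i$th loop is of order $N^{-n}$, where $n=n_0/2+\sum_i(n_i/2-1)$. Charge conjugation, which the Chern-Simons term respects, makes every $n_i$ even. Through order $1/N^2$ we therefore need only the two-loop polarization and the open line with at most two photons. We compute both for arbitrary functions $a(q)$ and $b(q)$.

We begin with the two-loop polarization. Let $q$ be the external and $l$ the internal photon momentum. Set $k_0=k$, $k_1=k-q$, $k_2=k-q-l$, $k_3=k-l$, and $G_i=G(k_i)$. Define

$$
W=\overline{\int\!\frac{d^3k}{(2\pi)^3}\,{\rm tr}\left[2\gamma_\mu G_1\gamma_\nu G_0\gamma_\beta G_3\gamma_\tau G_0+\gamma_\mu G_1\gamma_\beta G_2\gamma_\nu G_3\gamma_\tau G_0\right]},
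$$

where the bar averages over the angle between $q$ and $l$. Each of the index pairs $\mu\nu$ and $\beta\tau$ is contracted with $P$ (label $e$) or with $E$ (label $o$). The loop is gauge invariant, so $P$ may be replaced by $\delta$. Then

$$
\Pi_e^{(2)}=\frac1q\int l\,dl\,[a(l)W_{ee}+b(l)W_{eo}],\qquad
\Pi_o^{(2)}=-\frac1q\int l\,dl\,[a(l)W_{oe}+b(l)W_{oo}], \tag{9}
$$

with $W_{oe}(q,l)=W_{eo}(l,q)$. By parity, $W_{ee}$ and $W_{oo}$ have no term linear in $m$, and $W_{eo}$ vanishes at $m=0$.

Put $D_i=k_i^2$, $t=q\cdot l$, $\sigma=q^2+l^2$ and $w=k-(q+l)/2$. In terms of $X=w\cdot q$, $Y=w\cdot l$ and $R=w^2+\sigma/4$,

$$
D_{0,2}=R+\tfrac t2\pm(X+Y),\qquad D_{1,3}=R-\tfrac t2\pm(Y-X). \tag{10}
$$

By Eq. (5), the two traces are $\mathcal S/(D_0^2D_1D_3)$ and $\mathcal C/(D_0D_1D_2D_3)$. Dropping terms odd under reflection in the plane of $q$ and $l$, we have

$$
\begin{aligned}
\mathcal S_{ee}&=2[D_0^2-2tD_0+(D_1-q^2)(D_3-l^2)],\\
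\mathcal C_{ee}&=-6R^2+8\sigma R-2\sigma^2-q^2l^2-2X^2-2Y^2+\tfrac52t^2,\\
ql\,\mathcal S_{oo}&=-4D_0(D_0-D_1-q^2)(D_0-D_3-l^2),\\
ql\,\mathcal C_{oo}&=-4[(3q^2l^2-t^2)R+\sigma(\tfrac12t^2-q^2l^2)-2q^2Y^2-2l^2X^2+2tXY],\\
l\,\mathcal S_{eo}&=8m[D_0(D_0-D_3+t-l^2)+l^2(D_1-q^2)],\\
l\,\mathcal C_{eo}&=4m[-6l^2R+2l^2\sigma+q^2l^2+4Y^2-2t^2].
\end{aligned} \tag{11}
$$

In three dimensions the integrals over $k$ are elementary. The bubble is $\int_k(D_1D_3)^{-1}=1/(8|q-l|)$, and $\int_kD_0/(D_1D_3)$ is $t$ times this. The inversion $k\to k/k^2$ gives the triangles

$$
\int_k\frac1{D_0D_1D_3}=\frac1{8ql|q-l|},\qquad
\int_k\frac{(D_1-q^2)(D_3-l^2)}{D_0^2D_1D_3}=-l^2\!\int_k\frac{D_1-q^2}{D_0^2D_1D_3}=\frac t{8ql|q-l|}.
$$

The box reduces to triangles because $D_0+D_2-D_1-D_3=2t$.

Let $h=\max(q,l)$ and $r=\min(q,l)/h$, and for the moment set $h=1$. Then $\overline{1/|q\mp l|}=1$ and $\overline{t/|q\mp l|}=\pm r^2/3$. Write $[f]=8\,\overline{\int_kf/(D_0D_1D_2D_3)}$, and let $c$ be the cosine of the angle between $q$ and $l$. The box is

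$$
[1]=\frac1{r^2}\int_0^1\frac{dc}c\left(\frac1{|q-l|}-\frac1{|q+l|}\right)=\frac{2H}{r^2},\qquad H(r)=\frac{{\rm arsinh}\,r}{\sqrt{1+r^2}}.
$$

Expanding $D_i$ and the products $D_iD_j$ with Eq. (10) gives the other brackets:

$$
[R]=\frac1r,\qquad [t^2]=\frac{2r}3,\qquad [R^2]=\frac1{2q}+\frac1{2l}+\frac r6,
$$

$$
[X^2]=\frac1{2l}-\frac12+\frac r6,\qquad [Y^2]=\frac1{2q}-\frac12+\frac r6,\qquad [2tXY-t^2R]=-\frac{r^2}3 .
$$

In the same normalization, the three $\mathcal S$ terms of Eq. (11) integrate to $2-2r/3$, $-8r+8r^2/3$ and $8m[1-(1+l)/q]$. Adding the $\mathcal C$ terms and restoring $h$, we obtain

$$
\begin{aligned}
hW_{ee}&=f_e(r)\equiv\frac1{2r}+\frac{11r}{12}-\frac{2+5r^2+2r^4}{4r^2}H,\\
-hW_{oo}&=f_o(r)\equiv2-\frac{1+r^2}rH,\\
hW_{eo}&=\frac ml\left[-\frac{4l}q-\frac r3+\left(3+\frac{2l^2}{q^2}\right)H\right].
\end{aligned} \tag{12}
$$

We need a few moments of these kernels. Integrals over $r$ are defined by analytic continuation. We display poles explicitly and otherwise quote finite parts, in which $\int_0^1dr/r$ counts as zero. Let $H_n=\int_0^1r^nH\,dr$ and $I_n=H_n+H_{-n-1}$. Since $(1+r^2)H'+rH=1$, integration by parts gives

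$$
nH_{n-1}+(n+1)H_{n+1}=2H(1)-\frac1{n+1}.
$$

Landen's identity gives $\int_0^{v}y\,dy/\sinh y=\pi^2/8-v^2/2$ for $v={\rm arsinh}\,1$, which fixes $I_0$. Thus

$$
I_0=\frac{\pi^2}8,\qquad I_1=0,\qquad I_2=-\frac34-\frac{\pi^2}{16},\qquad I_3=-\frac16 .
$$

If $a$ and $b$ scale as $l^{-s}$, the massless part of Eq. (9) is $\Pi_e^{(2)}=a(q)F_e(s)$ and $\Pi_o^{(2)}=b(q)F_o(s)$, where $F_{e,o}(s)=\int_0^1dr\,(r^{1-s}+r^{s-2})f_{e,o}(r)$. We find

$$
\begin{aligned}
F_e(0)&=\tfrac59-\tfrac14(2I_0+5I_1+2I_3)=\frac{92-9\pi^2}{144},\\
F_o(0)&=-1-I_0-I_2=-\frac{\pi^2+4}{16},\\
F_e(1)&=\tfrac78-\tfrac14(5I_0+2I_1+2I_2)=\frac{10-\pi^2}8,\\
F_o(1+2\epsilon)&=\frac1{2\epsilon}+2-I_0-I_1=\frac1{2\epsilon}+2-\frac{\pi^2}8 .
\end{aligned} \tag{13}
$$

The first and third values agree with Ref. [14], and the second is the known two-loop correction to the Chern-Simons term [15].

The values at $s=1$ enter because a mass in the loops changes the photon line. At leading order, Eq. (4) gives

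$$
\delta a+\delta b\,E=\frac mq\,q^{-2\epsilon}(U+VE),\qquad U=\frac{8ab}x,\qquad V=-\frac{4(a^2-b^2)}x. \tag{14}
$$

At two loops the mass sits either on this internal line or on the fermion loop itself. In the second case, Eqs. (9) and (12) give $(m/q)\,aq^{-\epsilon}[4/(3\epsilon)+37/9-2I_0-3I_1]$ from $W_{oe}$, and $(m/q)\,bq^{-\epsilon}[3/2+3I_0+2I_2]$ from $W_{eo}$. The full polarization at first order in $m$ is therefore

$$
\begin{aligned}
\delta\Pi_o&=\frac mq\left[1+aq^{-\epsilon}\left(\frac4{3\epsilon}+\frac{37}9-\frac{\pi^2}4\right)+Vq^{-2\epsilon}\left(\frac1{2\epsilon}+2-\frac{\pi^2}8\right)\right],\\
\delta\Pi_e&=\frac mq\left[\frac{\pi^2}4\,bq^{-\epsilon}+\frac{10-\pi^2}8\,Uq^{-2\epsilon}\right].
\end{aligned} \tag{15}
$$

Inserting this in Eq. (4) gives, at next-to-leading order,

$$
\delta b=q^{-2\epsilon}\,(V\,\delta\Pi_o-U\,\delta\Pi_e). \tag{16}
$$

Next we consider the open line with two photons of momenta $q$ and $l$, in Landau gauge. The graphs are the rainbow and the crossed graph. They are integrated with the measure $\frac14\,ql\,dq\,dl$ and multiplied by the two couplings. With $d=|q+l|$ and $L={\rm artanh}\,r$, the angular averages are

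$$
\overline{d^{-2}}=\frac L{ql},\qquad
\varphi\equiv\overline{\frac{l(l+qc)}{d^2}}=\frac12\left[1+\frac{l^2-q^2}{ql}L\right],\qquad
\chi\equiv-\overline{\frac c{d^2}}=\frac{\sigma L-ql}{2q^2l^2},
$$

together with $\overline{c^2/d^2}=\sigma\chi/(2ql)$ and $\overline{(1-c^2)/d^4}=\chi/(ql)$. The moments $L_n=\int_0^1r^nL\,dr$ follow from the power series of $L$:

$$
L_{-1}=\frac{\pi^2}8,\qquad L_1=-L_{-3}=\frac12,\qquad L_{-4}-L_{-2}-L_0+L_2=-\frac89 .
$$

At $p=m=0$, parity allows only one even photon, $q$, with one odd photon, $l$. The two rainbows and the pair of crossed graphs contribute to $\Sigma$

$$
\frac{4i}{d^2}\left[\frac{l+qc}{q^2}-\frac{c(q+lc)}{l^2}-\frac{1-c^2}l\right]=\frac{4i(l+qc)}{d^2}\left(\frac1{q^2}-\frac1{l^2}\right).
$$

Hence $M$ contains the term

$$
\int\frac{dq}q\int dl\;a(q)\,b(l)\,\Phi(q/l),\qquad \Phi=\left(1-\frac{q^2}{l^2}\right)\varphi . \tag{17}
$$

Here $\Phi(0)=1$ and $\Phi(\infty)=-1/3$, as Eq. (6) requires. The two moments we need are

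$$
\begin{aligned}
\int_0^1\frac{dr}r\,[\Phi(r)+\Phi(1/r)]&=\tfrac12(L_{-4}-L_{-2}-L_0+L_2)=-\frac49,\\
\int_0^1dr\,[r^{-2}\Phi(r)+\Phi(1/r)]&=L_{-3}-2L_{-1}+L_1=-\frac{\pi^2}4 .
\end{aligned} \tag{18}
$$

At first order in $p$ or $m$, both photons have the same parity. Write the integrand for two odd photons as $\not p\,\Sigma_p-im\Sigma_m$. Eq. (5) gives

$$
\begin{aligned}
\text{rainbow:}&\quad \Sigma_p=\frac4{3l}\frac\partial{\partial q}\frac\varphi{q^2},&&\Sigma_m=\frac{8\varphi}{lq^3}+\frac{4\chi}{q^2},\\
\text{crossed:}&\quad \Sigma_p=-\frac2{3ql}\overline{\left[\frac{1+3c^2}{d^2}-\frac{2\sigma(1-c^2)}{d^4}\right]},&&\Sigma_m=-\frac6{ql}\,\overline{\frac{1-c^2}{d^2}} .
\end{aligned}
$$

There is no logarithmic subdivergence, so Eq. (8) receives $\frac14b^2\int_0^\infty q\,dq\,(\Sigma_p-\Sigma_m)$ at $l=1$. The moments of $L$ give

$$
-\int dq\,\frac\varphi{q^2}=\int dq\,\frac\chi q=\int dq\,q\chi=\frac12\int dq\,\overline{d^{-2}}=\frac{\pi^2}8 .
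$$

The integrals of $q\Sigma_p$ and $q\Sigma_m$ are then $\pi^2/6$ and $-\pi^2/2$ for the rainbow, and $-\pi^2/12$ and $-3\pi^2/4$ for the crossed graph. The total contribution to $\gamma_A$ is $\pi^2b^2/3$.

The coefficient of $a^2$ does not depend on $K$, so we fix it at $K=0$. There $\gamma_A=\frac43x+\frac19(3\pi^2-28)x^2$ [4,5], while Eqs. (4) and (13) give $a=x-\frac1{36}(92-9\pi^2)x^2$. Therefore

$$
\gamma_A=\frac43a+\frac8{27}a^2+\frac{\pi^2}3b^2 . \tag{19}
$$

We can now assemble the singlet. We insert Eq. (16) into the last term of Eq. (6), and insert Eq. (14) into either photon of Eq. (17). Integrating over $q,l>\rho$ with Eq. (18) gives

$$
\begin{aligned}
M'_S-M'_A={}&\frac{V\rho^{-2\epsilon}}{2\epsilon}
+\frac{\rho^{-3\epsilon}}{3\epsilon}\,aV\left[\left(\frac4{3\epsilon}+\frac{37}9-\frac{\pi^2}4\right)+\left(\frac1{2\epsilon}-\frac1{3\epsilon}-\frac49\right)\right]\\
&-\frac{\rho^{-3\epsilon}}{3\epsilon}\,bU\left[\frac{\pi^2}4+\frac{\pi^2}4\right]
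+\frac{\rho^{-4\epsilon}}{4\epsilon}\left[V^2\left(\frac1{2\epsilon}+2-\frac{\pi^2}8\right)-\frac{10-\pi^2}8U^2\right].
\end{aligned}
$$

In the $aV$ and $bU$ terms, the first entry comes from the loop and the second from the open line. Since $M'_A=1+a\rho^{-\epsilon}/\epsilon+\cdots$, taking the logarithm subtracts $aV\rho^{-3\epsilon}/(2\epsilon^2)$ and $V^2\rho^{-4\epsilon}/(8\epsilon^2)$. These cancel the double poles exactly, and Eq. (8) gives

$$
\gamma_S-\gamma_A=V+\left(\frac{11}3-\frac{\pi^2}4\right)aV-\frac{\pi^2}2\,bU+\left(2-\frac{\pi^2}8\right)V^2-\frac{10-\pi^2}8\,U^2 . \tag{20}
$$

It remains to expand in $x$. With $\Pi_e=\frac14+F_e(0)a$ and $\Pi_o=F_o(0)b$, Eq. (4) gives

$$
\begin{aligned}
a&=xu-4x^2u^2\,[F_e(0)(2u-1)-2F_o(0)(1-u)],\\
V&=4xu(1-2u)+32x^2u^2\,[F_e(0)\,u(4u-3)-F_o(0)(1-u)(4u-1)].
\end{aligned}
$$

At leading order $b^2=x^2u(1-u)$, $bU=8x^2u^2(1-u)$ and $U^2=64x^2u^3(1-u)$. Substituting into Eqs. (19) and (20) yields Eqs. (1) and (2).

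Conformal symmetry gives an independent check on the constants $37/9$ and $-4/9$. The correlator of two currents of momentum $q$ with a scalar of dimension $3/2+\nu$ and small momentum $p$ is proportional to the Bessel integral $\int dy\,y^{3/2}p^\nu K_\nu(py)\,e^{-2qy}$ [16]. The ratio of its $p^{2\nu}$ and $p^0$ terms has the coefficient

$$
\frac{\Gamma(-\nu)\,\Gamma(5/2+\nu)}{16^\nu\,\Gamma(\nu)\,\Gamma(5/2-\nu)} .
$$

For $\nu=\frac12-\frac43a$, this changes by the factor $1-\frac23a$. In the graphs, the $p^0$ term carries the constant $37/9-\pi^2/4$ of Eq. (15). The $p^{2\nu}$ term carries the operator-product constant $-4/9$ of Eq. (18), together with the two-loop correction to the scalar two-point function. The brackets above give that correction as $1+ap^{-\epsilon}[8/(3\epsilon)+35/9-\pi^2/4]$. The check is satisfied, since $-4/9+35/9-37/9=-2/3$.

We now return to the phase transition. The mass vertex solves the homogeneous SD equation for the scalar amplitude and scales as $p^{-\gamma}$, once wave-function factors are removed. Thus $\gamma$ replaces the ladder exponent of Ref. [8]. That exponent equals $a$ at leading order, so it keeps only the mass term of Eq. (6). It also describes only the adjoint channel. By Eq. (2), the adjoint is the more attractive channel only for

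$$
|\lambda|<1+\left(\frac{59}{18}-\frac{\pi^2}4\right)x+O(x^2)\simeq1+\frac{1.31}N . \tag{21}
$$

The leading-order crossing at $|\lambda|=1$ was noted in Ref. [10].

Everything so far is exact to the stated order in $1/N$. To reach the critical point we need an extrapolation, and we use the standard one. As in Refs. [1,8], the total momentum $q$ acts as an infrared cutoff and $\alpha$ as an ultraviolet cutoff. As in Ref. [5], the kernel is $g/\max(p,k)$, with $g=\gamma(1-\gamma)$ expanded through $x^2$ so that it reproduces the exponent. Up to normalization,

$$
T(p,q)=\frac gp+g\int_q^\alpha\frac{dk}{\max(p,k)}\,T(k,q).
$$

This is equivalent to $(p^2T')'=-gT$, with $p^2T'=-g$ at $p=q$ and $(pT)'=0$ at $p=\alpha$. The solution has the form found in Ref. [1]:

$$
T=\frac{2g}{\sqrt{pq}}\;\frac{(1+\eta)(p/\alpha)^{-\eta/2}-(1-\eta)(p/\alpha)^{\eta/2}}{(1+\eta)^2(q/\alpha)^{-\eta/2}-(1-\eta)^2(q/\alpha)^{\eta/2}} . \tag{22}
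$$

Writing $\gamma=\gamma_1x+\gamma_2x^2$ in either channel, we now have $\eta^2=1-4g=(1-2\gamma_1x)^2-4\gamma_2x^2$.

For real $\eta$, the poles on every sheet lie at $|q|=\alpha\,|(1+\eta)/(1-\eta)|^{2/\eta}$. This exceeds $\alpha$, and it tends to $\alpha\exp(4)$ as $\eta\to0$. The absence of light scalar bound states therefore extends to next-to-leading order, to all $\kappa/\alpha$, and to the singlet channel.

For $\eta=i\omega$ there are tachyons at $q=\alpha\exp[(4\arctan\omega-2\pi n)/\omega]$, with $n\ge1$. They first appear at

$$
N_c=\frac{32}{\pi^2}\left(\gamma_1+\sqrt{\gamma_2}\right), \tag{23}
$$

provided that $\gamma_2\ge0$. In the adjoint channel this gives 5.69 at $\lambda=0$, as in Ref. [5]. However, $\gamma_2$ is negative for $0.18<|\lambda|<1.29$, so this branch of the critical line ends before $|K|$ reaches $1/2$. For $|\lambda|>1.29$ one finds $N_c<2.6$. In this approximation there is thus no chiral instability for any $N\ge3$ at a nonzero quantized level. The gauge-invariant leading order, $N_c=256u/(3\pi^2)$, predicts one for seven such pairs $(N,|K|)$, up to $N=7$. In the singlet channel, Eq. (23) never exceeds 3.1.

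These critical values are estimates, and they depend on the truncation. If one solves Eq. (4) without expanding it, and truncates $g$ at second order in $a$ and $b$, the critical line passes through $N\simeq5.9$ at $\lambda=0$ and $N\simeq5.2$ at $\lambda\simeq0.48$. The two prescriptions differ only at order $1/N^3$.

Equation (7) also bears on the order of the transition. The massless propagators of Ref. [8] belong to the surface where the bare mass equals $m_c$. On that surface the photon propagator falls as $1/q$ and gauge-invariant correlators are power laws. The jump of Ref. [7] was found at zero bare mass, where the fermions of the symmetric phase are massive. The two results concern different paths through the phase diagram, so they cannot be combined to infer a first-order transition. On the massless surface, Eq. (22) shows the same essential singularity as in pure QED. We have not excluded that a first-order transition intervenes before this instability is reached.

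In summary, Eqs. (1) and (2) give both scalar exponents of (2+1)-dimensional QED through order $1/N^2$ at any Chern-Simons level. They include the parity-odd exchanges and two-photon annihilation omitted from the earlier amplitude. They also give, to the same order, the correlation length exponent $1/(1+\gamma_S)$ of the transition at $m=m_c$. The position of the chiral critical line and the order of that transition remain beyond the control of the $1/N$ expansion.
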